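# Anomalous pseudospectral scaling in non-Hermitian quasiperiodic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sensitivity of the non-Hermitian Aubry-André-Harper (NHAAH) lattice with on-site gain and loss has been described numerically by linear and square-root laws. We determine it analytically. A single scaling law gives the pseudospectral radius up to constant factors, uniformly in the lattice size, the potential strength and the perturbation strength $\epsilon$. At the transition of the infinite golden-mean lattice the radius scales as $\epsilon^{1/(2+\delta)}$, where $\delta$ is the growth exponent of a sum of sine products. We prove that $0<\delta<1$, so the response lies strictly between those of second- and third-order exceptional points. Below the transition we find a dense set of square-root peaks and their exact heights. We also characterize the modulation frequencies for which the critical response obeys any power-law bound. For almost every frequency it obeys none.

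## I. Introduction

The eigenvalues of an open system can respond to perturbations far more strongly than those of a Hermitian one. At an exceptional point (EP) of order $n$, a perturbation of size $\epsilon$ can shift them by order $\epsilon^{1/n}$. The general measure of this response is the pseudospectrum [1]. In a large lattice many non-orthogonal eigenstates contribute at once, so the orders of individual EPs need not determine the response.

The NHAAH model with a complex exponential potential is a natural setting for this question. Its spectrum is a real interval below a critical potential strength and an ellipse above it. This was established by Sarnak [2] and, for all irrational frequencies, by Boca [3]; see also Refs. [4,5]. Longhi derived the characteristic polynomial of the finite ring and the localization length [6], and studied transport in the dual lattice [7]. These results locate the spectrum but do not give the size of the pseudospectrum.

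The work closest to ours is that of Ghatak, Kaltsas, Kulkarni and Makris [8], who computed pseudospectra of golden-mean rings numerically. They found EPs for even sizes and none for odd sizes. Near the band center they fitted an exponent of about $0.6$ at the EPs and about $1$ otherwise. They also observed two square-root peaks below the transition, present even without EPs. To our knowledge, no analytical law for this sensitivity has been given.

In this paper we prove such a law. It covers both phases, the critical region, both parities and the infinite lattice. It shows that the critical exponent is strictly smaller than $1/2$ and depends on the arithmetic of the frequency. The exponent comes from Sudler's sine products [9], for which we use published results from number theory [10–12]. Related products appear as eigenstate envelopes in a different non-Hermitian quasicrystal [13].

Section II sets up the model and its resolvent. In Sec. III we state and derive the scaling law. Section IV treats the peaks of the unbroken phase, and Sec. V treats arbitrary frequencies. We conclude in Sec. VI. The technical estimates are proved in three appendices.

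## II. Model and spectral properties

In units of the coupling, the Hamiltonian is

$$
(H\psi)_n=\psi_{n+1}+\psi_{n-1}+Ve^{-2\pi i\alpha n}\psi_n,\qquad V=V_0e^{i\varphi},\quad V_0=e^{h}. \tag{1}
$$

We treat two geometries together. The *ring* has $N$ sites and $\alpha=p/N$ in lowest terms. The *chain* is the infinite lattice with irrational $\alpha$; for it we set $N=\infty$ and $1/N=0$. We write $h_+=\max(h,0)$ and $R(\zeta)=(\zeta-H)^{-1}$, and $\langle x\rangle$ denotes the distance from $x$ to the nearest integer.

On the ring, the basis $N^{-1/2}e^{-2\pi ij\alpha n}$ brings $H$ to the unidirectional form [6]

$$
(H\phi)_j=2\cos(2\pi j\alpha)\,\phi_j+V\phi_{j-1}. \tag{2}
$$

On the chain, Eqs. (1) and (2) both have the form $A+A^{-1}+VB$, with unitaries obeying $AB=e^{2\pi i\alpha}BA$. For irrational $\alpha$, all such pairs generate canonically isomorphic $C^*$-algebras [14]. The two operators therefore have the same spectrum and resolvent norms, also if a constant is added to $j\alpha$. All matrix elements below refer to Eq. (2).

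Put $\zeta=2\cosh u$, with $u=\eta+2\pi ik$ and $\eta\ge0$. The diagonal elements $D_j=\zeta-2\cos2\pi j\alpha$ satisfy

$$
|D_j|=s_\eta(j\alpha+k)\,s_\eta(j\alpha-k),\qquad s_\eta(x)=2\sqrt{\sin^2\pi x+\sinh^2(\eta/2)}. \tag{3}
$$

In particular, they increase in modulus with $\eta$.

On the ring, $\prod_jD_j=2\cosh Nu-2$. Define $\mu$ by $2\cosh N\mu=2+V^N$, with $\mathrm{Re}\,\mu\ge0$ and $|\mathrm{Im}\,\mu|\le\pi/N$. The determinant $\prod_jD_j-V^N$ [6] and the adjugate are

$$
\det(\zeta-H)=2\cosh Nu-2\cosh N\mu,\qquad
\mathrm{adj}(\zeta-H)_{m+\ell,m}=V^\ell\prod_{j=m+\ell+1}^{m+N-1}D_j, \tag{4}
$$

where $0\le\ell<N$. On the chain, the only elements of the resolvent that can be nonzero are

$$
R_{nm}=V^{n-m}\prod_{j=m}^{n}D_j^{-1}\quad(n\ge m,\ \eta>h_+),\qquad
R_{nm}=-V^{n-m}\prod_{j=n+1}^{m-1}D_j\quad(n<m,\ \eta<h). \tag{5}
$$

The formulas for the adjugate and the resolvent are checked by multiplying by $\zeta-H$. The elements in Eq. (5) decay exponentially, because for $\eta>0$ the averages of $\ln|D_j|$ converge uniformly to $\eta$. The case $\eta=0<h$ follows by monotonicity.

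Let $\Lambda=(2\pi i/N)\mathbb Z$ for the ring. For the chain let $\Lambda=i\mathbb R$ and $\mu=h_+$. By Eq. (4) and Refs. [2,3], the spectrum in both cases is $\sigma(H)=2\cosh(\mu+\Lambda)$. We define the *splitting*

$$
\Delta=\tfrac12\,\mathrm{dist}(2\mu,\Lambda). \tag{6}
$$

For the chain, $\Delta=h_+$. A ring has multiple eigenvalues exactly when $\Delta=0$. These are EPs, since $\zeta-H$ always has rank at least $N-1$.

The $\mathcal{PT}$-symmetric phase $\varphi=\pi\alpha(N+1)$ of Ref. [8] gives $V^N=(-1)^{N+1}V_0^N$. Odd rings then have no EPs, and even rings have them at $V_0=4^{1/N}$. This accounts for the thresholds $1.042$, $1.01$ and $1.002$ reported there for $N=34$, $144$ and $610$.

## III. Scaling law for the spectral sensitivity

We measure the sensitivity by

$$
\rho_\epsilon=\max_{\zeta\in\sigma_\epsilon(H)}\mathrm{dist}\big(\zeta,\sigma(H)\big),\qquad
\sigma_\epsilon(H)=\{\zeta:\|R(\zeta)\|\ge1/\epsilon\}. \tag{7}
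$$

This is the worst-case spectral shift under perturbations of norm at most $\epsilon$ [1]. Unlike the local radius of Ref. [8], it takes the whole spectrum into account.

On a ring, the worst case is attained by a complex on-site potential. Indeed, $H$ is symmetric in the site basis, so the Takagi factorization gives a vector with $(\zeta-H)v=\|R\|^{-1}\bar v$. Adding the potential $\|R\|^{-1}\bar v_n/v_n$, taken as zero where $v_n=0$, makes $\zeta$ an eigenvalue. This argument is known in control theory [15].

In this section and the next we assume that, for some $b>0$,

$$
\langle l\alpha\rangle\ge b/l\quad(1\le l<N),\qquad N\ge4/b. \tag{8}
$$

The first condition holds with $b=1/(a+2)$ if no partial quotient of $\alpha$ exceeds $a$. The golden-mean chain and all Fibonacci rings with $N\ge13$ satisfy Eq. (8) with $b=1/3$.

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ when this holds in both directions. Unless stated otherwise, constants depend only on $b$. The Sudler products and the sum that we need are

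$$
P_n=\prod_{j=1}^n|2\sin\pi j\alpha|,\qquad Z(L)=\sum_{0\le n<L}P_n^{-4}\quad(0<L\le N). \tag{9}
$$

***Result 1 – Scaling law:*** For every ring or chain satisfying Eq. (8), every $\varphi$, all $|h|\le1$ and all $0<\epsilon\le1$,

$$
\epsilon\asymp F(\rho_\epsilon),\qquad F(d)=\frac{d\,(d+\Delta)}{Z\big(1/(d+|h|+1/N)\big)}. \tag{10}
$$

***Result 2 – Anomalous exponent:*** Under Eq. (8), $Z(L)\gtrsim L^{\delta_0}$ for some $\delta_0(b)>0$. If $\alpha$ is a quadratic irrational $\alpha_*$ or one of its convergents, then $Z(L)\asymp L^\delta$ for $1\le L\le N$, with $\delta=\delta(\alpha_*)>0$. Hence, with constants depending only on $\alpha_*$,

$$
\boxed{\ \epsilon\asymp\rho_\epsilon\,(\rho_\epsilon+\Delta)\,\big(\rho_\epsilon+|\ln V_0|+1/N\big)^{\delta}\ } \tag{11}
$$

For the golden mean, $0<\delta<1$. For $\alpha_*=[0;a,a,\dots]$ and $a\to\infty$,

$$
\delta=\frac{\Omega}{\pi}\frac{a}{\ln a}+O(1),\qquad \Omega=4\pi\int_0^{5/6}\ln(2\sin\pi x)\,dx\approx2.03. \tag{12}
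$$

Since $\Delta\lesssim|h|+1/N$, Eq. (11) has a crossover at $\epsilon_*=(|h|+1/N)^{2+\delta}$. For $\epsilon\ge\epsilon_*$ it gives

$$
\rho_\epsilon\asymp\epsilon^{1/(2+\delta)},
$$

whatever the parity and whether or not there are EPs. For the critical chain this holds at all $\epsilon\le1$. Below the crossover, the linear and square-root laws return with singular prefactors. With the phase $\varphi$ of Ref. [8] for the rings, we obtain:

| Lattice | $\Delta$ | Order of $\rho_\epsilon$ for $\epsilon\le\epsilon_*$ |
|---|---|---|
| Chain, $V_0<1$ | $0$ | $(-h)^{-\delta/2}\,\epsilon^{1/2}$ |
| Chain, $V_0>1$ | $h$ | $h^{-1-\delta}\,\epsilon$ |
| Even ring, $V_0=4^{1/N}$ | $0$ | $N^{\delta/2}\,\epsilon^{1/2}$ |
| Odd ring, $V_0=1$ | $\mathrm{arccosh}(3/2)/N$ | $N^{1+\delta}\,\epsilon$ |

The law also determines the smallest phase rigidity $r_j=|\langle u_j^L|u_j^R\rangle|/(\|u_j^L\|\|u_j^R\|)$ of a ring. For simple eigenvalues, $\rho_\epsilon/\epsilon\to1/\min_jr_j$ as $\epsilon\to0$ [1]. Therefore

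$$
\min_jr_j\asymp\Delta\,(|h|+1/N)^\delta. \tag{13}
$$

Result 2 is proved in Appendix B. We now derive Result 1.

*Step 1 – Removing the determinant:* For $\epsilon\le1$ the pseudospectrum lies in $|\zeta|\le3+e$, so only $\eta\lesssim1$ is needed. Define

$$
d_\pm=\mathrm{dist}(u\mp\mu,\Lambda),\qquad\gamma_\pm=|\eta\mp h_+|+1/N,\qquad\beta=\eta+|h|+1/N,
$$

and let $d=\min d_\pm$. The triangle inequality gives $\max(d,\Delta)\le\max d_\pm\le d+2\Delta$. Hence $d_+d_-\asymp d(d+\Delta)$.

On the ring, the definition of $\mu$ implies $|\mathrm{Re}\,\mu-h_+|\le(\ln4)/N$, so $d_\pm+1/N\asymp\gamma_\pm$. The determinant is the product of the two factors $2\sinh[N(u\mp\mu)/2]$, and

$$
|2\sinh(Nt/2)|\asymp e^{N|\mathrm{Re}\,t|/2}\min\{1,N\,\mathrm{dist}(t,\Lambda)\}.
$$

It follows that $|\det(\zeta-H)|\asymp e^{N\max(\eta,h)}d_+d_-/(\gamma_+\gamma_-)$.

Set $Q=e^{-N\max(\eta,h)}\mathrm{adj}(\zeta-H)$ on the ring. On the chain, where $d_\pm=\gamma_\pm$, set $Q=R$. In both cases

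$$
\|R\|\asymp\frac{\gamma_+\gamma_-}{d(d+\Delta)}\,\|Q\|. \tag{14}
$$

*Step 2 – Resolvent bounds:* Appendix C proves that

$$
\|Q\|\lesssim\frac{Z(1/\beta)}{\gamma_+\gamma_-}. \tag{15}
$$

It also proves the reverse inequality at the *test points* $u=\mu+2\pi i\alpha+d$, with $0<d\lesssim1$. At these points $d_+=d\le d_-$ and $\beta\asymp d+|h|+1/N$. At a general point, $\beta\gtrsim d+|h|+1/N$.

The sum $Z$ is nondecreasing, and Appendix B shows that $Z(L)\asymp Z(L')$ when $L\asymp L'$. Thus $F$ is increasing, $F(2d)\lesssim F(d)$, and

$$
\|R\|\lesssim1/F(d)\ \text{ in general},\qquad\|R\|\asymp1/F(d)\ \text{ at the test points}. \tag{16}
$$

*Step 3 – Distance to the spectrum:* Since $\cosh$ is Lipschitz on bounded vertical strips, $\mathrm{dist}(\zeta,\sigma)\lesssim d$. Applying Eq. (16) at a maximizer in Eq. (7) gives $F(\rho_\epsilon)\lesssim\epsilon$.

For the converse, let $u$ be a test point and $u_0\in\mu+\Lambda$. Factorizing as above,

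$$
|2\cosh u-2\cosh u_0|\gtrsim\mathrm{dist}(u-u_0,2\pi i\mathbb Z)\,\mathrm{dist}(u+u_0,2\pi i\mathbb Z).
$$

Both distances are at least $d$. Their sum is at least $2\pi\langle2k\rangle\ge2\pi(b/2-1/N)\ge\pi b/2$. Hence $\mathrm{dist}(\zeta,\sigma)\ge c_1d$ for some $c_1(b)>0$.

The test point with $d=2\rho_\epsilon/c_1$ therefore lies outside $\sigma_\epsilon(H)$. Equation (16) gives $\epsilon\lesssim F(d)\lesssim F(\rho_\epsilon)$, which proves Result 1.

## IV. Square-root peaks in the unbroken phase

Below the transition, the response of the chain can be resolved in energy with exact constants.

***Result 3 – Peak positions and heights:*** Let the chain satisfy Eq. (8), and let $0<V_0<1$. For $E=\pm2\cos\pi m\alpha$, with $m=1,2,\dots$,

$$
\lim_{y\to0}y^2\|R(E+iy)\|=A_m\equiv4\sin^2(\pi m\alpha)\sum_{n=0}^\infty\frac{V_0^{2n+m}}{P_n^2P_{n+m}^2}. \tag{17}
$$

At every other $E\in[-2,2]$ the limit is zero.

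As $\epsilon\to0$, the height of the pseudospectrum is thus asymptotic to $\sqrt{A_m\epsilon}$ above a dense set of energies, and is $o(\sqrt\epsilon)$ above all others. In particular, $H$ is not similar to a Hermitian operator, although its spectrum is real.

For a weak potential, $A_m\simeq V_0^m/P_{m-1}^2$, so the pair $m=1$ dominates. For the golden mean this pair lies at $E\approx\pm0.725$, and we interpret it as the two peaks seen near $\pm1$ in Ref. [8]. These energies are quasiperiodic counterparts of the spectral singularities of complex periodic crystals [16].

*Derivation:* Write $E=2\cos2\pi k_0$ and replace $j\alpha$ by $j\alpha-k_0$ in Eq. (2). Then

$$
|D_j|^2=y^2+s_0(j\alpha)^2s_0(j\alpha-2k_0)^2.
$$

Apply Eqs. (A4) and (A1) with a small fixed $\eta'$, and use $|y|\le2\sinh\eta$. This gives $y^2|R_{n+\ell,n}|\le C_he^{h\ell/2}$, uniformly in $n$ and in small $y$. We may therefore discard the elements with $\ell>\ell_0$. The resulting error in $y^2\|R\|$ vanishes as $\ell_0\to\infty$, uniformly in $y$.

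Fix a large $\ell_0$. Call $j$ of type I if $\langle j\alpha\rangle<\theta$, and of type II if $\langle j\alpha-2k_0\rangle<\theta$. For sufficiently small $\theta$:

- Indices of the same type are more than $4\ell_0$ apart.
- An index $j$ of type I and an index $j'$ of type II are within $\ell_0$ of each other only if $2k_0\equiv(j'-j)\alpha\pmod 1$.

If the product in Eq. (5) contains at most one index of these types, the element is $O(1/|y|)$ and does not contribute. The limit therefore vanishes unless $2k_0\equiv m\alpha$ with $m\ne0$. Changing the sign of $k_0$ if necessary, we take $m\ge1$.

The remaining elements form blocks with disjoint rows and columns, one block for each $j$ of type I. In the block $j=0$, for $n,n'\ge0$,

$$
y^2|R_{m+n,-n'}|\to\frac{V_0^m}{P_{m-1}^2}\,c_nc_{n'},\qquad c_n=\frac{V_0^nP_m}{P_nP_{n+m}}.
$$

Every other block is bounded elementwise by $1+O(\theta)$ times this limit, because its two small factors $D_j$ have modulus at least $|y|$. The phases in Eq. (5) factor into row and column phases and do not affect the norm.

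Now let $y\to0$, then $\theta\to0$, then $\ell_0\to\infty$. The limit is the rank-one norm $V_0^mP_{m-1}^{-2}\sum_nc_n^2=A_m$.

## V. Effect of the modulation frequency

We now drop Eq. (8) and consider the critical chain, $V_0=1$, with any irrational $\alpha=[0;a_1,a_2,\dots]$. Let $p_i/q_i$ be its convergents and $S_i=a_1+\dots+a_i$. Constants in this section may depend on $\alpha$.

***Result 4 – Criterion for a power law:*** A bound $\rho_\epsilon\le C\epsilon^\kappa$ holds for some $C,\kappa>0$ and all $\epsilon\le1$ if and only if $\sup_iS_i/i<\infty$. For almost every $\alpha$ and all sufficiently small $\epsilon$,

$$
\rho_\epsilon\ge\epsilon^{\,C/\ln\ln(1/\epsilon)}. \tag{18}
$$

A typical critical chain is therefore more sensitive than an EP of any finite order. Its unperturbed spectrum is nevertheless $[-2,2]$ for every irrational $\alpha$.

*Sufficiency:* Suppose $S_i\lesssim i$. The function $g$ of Appendix A obeys Eq. (A6) for any irrational $\alpha$. Summing that bound gives

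$$
\max|g|\lesssim\sum_{i\ge0}a_{i+1}e^{-q_i\eta/16}\lesssim\sum_{i\ge0}e^{-q_i\eta/16}\lesssim\ln(2+1/\eta).
$$

The second step is summation by parts, and the third uses $q_{i+2}\ge2q_i$.

On the chain, Eq. (A1) is an equality. Equation (5) then gives $|R_{nm}|\le e^{-\eta(n-m+1)+4\max|g|}$, so $\|R\|\lesssim\eta^{-C}$. Since $\mathrm{dist}(\zeta,\sigma)\lesssim\eta$, a power-law bound follows.

*Necessity:* Take $\eta=1/q_i$ and $k=\alpha$, so that $|\mathrm{Im}\,\zeta|\asymp1/q_i$. The points $0,\alpha,\dots,(q_i-1)\alpha$ are at least $1/(2q_i)$ apart modulo 1. Equations (5) and (A3) give, for $1\le n<q_i$,

$$
\|R\|\ge|R_{n+1,2}|=\frac{s_\eta(\alpha)s_\eta(2\alpha)}{s_\eta((n+1)\alpha)\,s_\eta((n+2)\alpha)}\prod_{j=1}^ns_\eta(j\alpha)^{-2}\gtrsim P_n^{-2}.
$$

We use three facts from Ref. [10], the first of which rests on Ref. [11]:

1. Along any sequence with $S_i/i\to\infty$, one has $\ln\max_{n<q_i}P_n(p_i/q_i)\sim\Omega S_i/(4\pi)$ and $\ln q_i=o(S_i)$.
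2. For $0\le n<q_i$, one has $P_n(p_i/q_i)\,P_{q_i-1-n}(p_i/q_i)=q_i$.
3. For $0\le n<q_i$, one has $|\ln P_n(\alpha)-\ln P_n(p_i/q_i)|\lesssim\ln(1+\max_{j\le i}a_j)$.

Along such a sequence they give $\ln\min_{n<q_i}P_n(\alpha)\sim-\Omega S_i/(4\pi)$. Since $\Omega/(2\pi)>1/4$, we obtain for large $i$

$$
\rho_\epsilon\gtrsim1/q_i\quad\text{whenever}\quad\epsilon\ge e^{-S_i/4}.
$$

This excludes every power law, because $\ln q_i=o(S_i)$.

For almost every $\alpha$, $\ln q_i\lesssim i$ and $S_i\gtrsim i\ln i$ [17]. Taking $i$ to be a sufficiently large multiple of $\ln(1/\epsilon)/\ln\ln(1/\epsilon)$ proves Eq. (18).

These bounds also constrain the diffraction $\psi(z)=e^{iHz}\psi(0)$. The Laplace transform gives

$$
\|R(E-iy)\|\le\int_0^\infty e^{-yz}\|e^{iHz}\|\,dz.
$$

Moreover, $\|R(\bar\zeta)\|=\|R(\zeta)\|$ on the chain, since the phase of $V$ can be gauged out of Eq. (2). For a critical chain with quadratic irrational $\alpha$, Eq. (16) then shows that the maximal power gain $\|e^{iHz}\|^2$ is not $o(z^{2+2\delta})$. For almost every $\alpha$, it is not bounded by any power of $z$.

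## VI. Conclusions

We have determined the pseudospectral radius of the NHAAH lattice across its transition, up to constants independent of the size, the potential strength and the perturbation strength. The linear and square-root laws are limits of the single relation (11). Near the transition, EPs and parity affect the order of the response only for $\epsilon\lesssim N^{-2-\delta}$. Above this scale the exponent is $1/(2+\delta)<1/2$. It can be made arbitrarily small by the choice of frequency, and for a typical frequency no power-law bound holds.

Apart from Eq. (17), we have not determined the prefactors, and we have no closed form for $\delta$. It would be interesting to find these, and to learn whether the anomalous exponent survives for potentials with several harmonics.

## Appendix A: Products along an orbit

Here $I=\{m,\dots,n\}$ is an interval of integers with $|I|\le N$, $y$ is real, and $\eta,\eta'\lesssim1$. For consecutive convergent denominators $q,q'$ of $\alpha$, with $p/q$ the earlier convergent, we have

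$$
1/(2q')\le|q\alpha-p|\le1/q'.
$$

Under Eq. (8), it follows that $q'\le q/b$.

### 1. Statements

Assume Eq. (8), and let $\eta>0$ with $\eta\ge1/N$. There is an odd, 1-periodic function $g=g_\eta$, with $|g'|\lesssim1/\eta$, such that

$$
\prod_{j\in I}s_\eta(y+j\alpha)\asymp\exp\!\Big[\tfrac12\eta|I|+g\big(y+(n+\tfrac12)\alpha\big)-g\big(y+(m-\tfrac12)\alpha\big)\Big]. \tag{A1}
$$

The bound on $g'$ is a smoothed relative of Lubinsky's estimate for cotangent sums [18].

If $f>0$ is 1-periodic, $|(\ln f)'|\lesssim1/\eta$ and $|I|\gtrsim1/\eta$, then

$$
\sum_{j\in I}f(y+j\alpha)\asymp|I|\int_0^1f. \tag{A2}
$$

The last two estimates allow any $0\le\eta\le\eta'$. If the points $x_j$ and $0$ are mutually $\gtrsim1/L$ apart modulo 1, then

$$
1\le\prod_j\frac{s_{\eta'}(x_j)}{s_\eta(x_j)}\le e^{C\eta'L}. \tag{A3}
$$

For $\eta>0$ and any $y$,

$$
\prod_{j\in I}\frac{s_{\eta'}(y+j\alpha)}{s_\eta(y+j\alpha)}\lesssim\frac{\eta'}{\eta}\,e^{C_0\eta'|I|}. \tag{A4}
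$$

### 2. Proof of Eq. (A1)

Choose a smooth $\chi$ supported in $(1/2,2)$ with $\sum_{\nu\ge0}\chi(l/2^\nu)=1$ for $l\ge1$. Then $\ln s_\eta=\eta/2+\sum_\nu f_\nu$, where

$$
f_\nu(x)=-\sum_{l\ge1}\chi(l/2^\nu)\,e^{-l\eta}\,\frac{\cos2\pi lx}{l}.
$$

By Poisson summation, $f_\nu(x)=\sum_{j\in\mathbb Z}K(2^\nu(x+j))$, with

$$
K(x)=-\int\chi(t)e^{-2^\nu\eta t}\cos(2\pi tx)\,\frac{dt}t.
$$

Put $w_\nu=e^{-2^\nu\eta/4}$. Two integrations by parts give $|K|+|K'|\lesssim w_\nu/(1+x^2)$. Hence $\int_0^1|f_\nu|\lesssim2^{-\nu}w_\nu$, and the total variation of $f_\nu$ is $\lesssim w_\nu$.

The Denjoy-Koksma inequality [19] states that a sum of a function over $q$ consecutive orbit points differs from $q$ times its integral by at most its variation, when $q$ is a convergent denominator. Applied to $|f_\nu|$, it gives

$$
\sum_{j=1}^q|f_\nu(y+j\alpha)|\lesssim w_\nu\qquad(q\le2^{\nu+2}). \tag{A5}
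$$

For $2^{\nu+2}<N$, define the odd trigonometric polynomial

$$
g_\nu(x)=-\sum_l\chi(l/2^\nu)\,e^{-l\eta}\,\frac{\sin2\pi lx}{2l\sin\pi l\alpha}.
$$

It satisfies $g_\nu(x+\alpha/2)-g_\nu(x-\alpha/2)=f_\nu(x)$.

Choose consecutive denominators with $q\le2^{\nu+2}<q'$. By Eq. (A5), $g_\nu(x)$ differs by $O(w_\nu)$ from the average $q^{-1}\sum_{j=0}^{q-1}g_\nu(x+j\alpha)$. Summing the geometric series in each Fourier mode bounds this average by a constant times

$$
w_\nu\sum_{2^{\nu-1}<l<2^{\nu+1}}\frac1{l\langle l\alpha\rangle}\min\Big\{1,\frac1{q\langle l\alpha\rangle}\Big\}.
$$

Here $l<q'/2$, so $|l\alpha-lp/q|\le1/(2q)$. There are two kinds of terms:

- If $q\nmid l$, then $\langle l\alpha\rangle\ge\langle lp/q\rangle/2$. In each run of $q$ consecutive values of $l$, these terms contribute $O(q/2^\nu)$. Their total is $O(1)$.
- If $l=tq$, then $\langle l\alpha\rangle\ge t/(2q')$. These terms contribute $\lesssim(q'/q)\sum_{t>2^{\nu-1}/q}t^{-2}\lesssim q'/2^\nu$.

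Thus, with an absolute constant and without using Eq. (8),

$$
\max|g_\nu|\lesssim w_\nu\,q'/2^\nu. \tag{A6}
$$

Set $g=\sum_{2^{\nu+2}<N}g_\nu$. Under Eq. (8), $q'\lesssim2^\nu$, and Bernstein's inequality gives $|g'|\lesssim\sum_\nu2^\nu w_\nu\lesssim1/\eta$.

On the chain, telescoping gives Eq. (A1) as an equality. On the ring, the omitted terms have $2^{\nu+2}\ge N$. By Eq. (A5) with $q=N$, they change the logarithm of the product by $\lesssim\sum_{2^{\nu+2}\ge N}w_\nu$. This is $O(1)$ because $N\eta\ge1$.

### 3. Proof of Eqs. (A2)–(A4)

The points $y+j\alpha$, $j\in I$, are at least $b/|I|$ apart. The largest convergent denominator $q\le|I|$ is at least $b|I|$, and $q$ consecutive orbit points come within $2/q$ of every point of the circle. The function $f$ changes by a bounded factor over distances $\lesssim1/|I|$. Comparing the sum with the integral gives Eq. (A2).

Next, $s_{\eta'}(x)^2/s_\eta(x)^2\le1+C\eta'^2/\langle x\rangle^2$. Ordering the points by their distance from $0$ and using $\prod_{j\ge1}(1+t^2/j^2)\le e^{\pi t}$ proves Eq. (A3).

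For Eq. (A4), the point nearest to $0$ contributes at most $\sinh(\eta'/2)/\sinh(\eta/2)\lesssim\eta'/\eta$. Equation (A3) applies to the other points with $L=|I|$.

## Appendix B: The Sudler sum

Let $1/N\le\eta\lesssim1$, and let $L\asymp1/\eta$ with $L\le N$. Equation (A1) with $I=\{0\}$ and $y=0$ gives $e^{2g(\alpha/2)}\asymp s_\eta(0)\asymp\eta$. By Eqs. (A3) and (A1),

$$
P_n\asymp\prod_{j=1}^ns_\eta(j\alpha)\asymp\eta^{-1/2}e^{g((n+1/2)\alpha)}\qquad(0\le n<L). \tag{B1}
$$

Since $g$ is odd, $\int e^{4g}=\int e^{-4g}$. Equation (A2) therefore yields

$$
Z(L)\asymp\eta\int_0^1e^{4g_\eta}\asymp L^{-4}\sum_{0\le n<L}P_n^4. \tag{B2}
$$

In particular, $Z(L)\asymp Z(L')$ when $L\asymp L'$. We now prove Result 2.

*Positive growth:* Let $q$ be a convergent denominator with $2q\le N$. Use $s_0\le s_{1/q}$ and Eq. (A1) with $\eta=1/q$. Since $|g'|\lesssim q$ and $\langle q\alpha\rangle\le1/q$, we obtain $P_{n+q}\lesssim P_n$.

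Thus $Z(2q)\ge(1+c)Z(q)$ for some $c(b)>0$. The denominators satisfy $q_{i+2}\ge2q_i$ and $q_i\le b^{-i}$, so iteration gives $Z(L)\gtrsim L^{\delta_0}$.

*Quadratic irrationals:* Aistleitner and Borda [10] proved that $\sum_{n<L}P_n(\alpha_*)^4\asymp L^{4K_4/\lambda}$. Here $K_4=K_4(\alpha_*)$ is a constant and $\lambda=\lim_ii^{-1}\ln q_i$. By fact 3 of Sec. V, the same estimate holds for every convergent $p/N$ when $1\le L\le N$.

Equation (B2) gives $Z(L)\asymp L^\delta$, with $\delta=4K_4/\lambda-4\ge\delta_0>0$. For $\alpha_*=[0;a,a,\dots]$, Ref. [10] also gives $K_4=\Omega a/(4\pi)+O(\ln a)$. Since $\lambda=\ln a+O(a^{-2})$, Eq. (12) follows.

*The golden mean:* Here $\inf_nP_n>0$ [12]. Take $\eta=1/L$ on the chain. Equation (B1) gives $e^{-4g}\lesssim L^2$ on a set with gaps $O(1/L)$. The bound on $g'$ extends this to the whole circle. By Parseval's identity,

$$
\int_0^1g^2=\sum_{l\ge1}\frac{e^{-2l\eta}}{8l^2\sin^2\pi l\alpha}\lesssim\ln L,
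$$

where we summed dyadically and used $\sum_{l\le M}\langle l\alpha\rangle^{-2}\lesssim M^2$. The latter follows from the separation of the points $l\alpha$.

By Chebyshev's inequality, $e^{-4g}\le L$ outside a set of measure $O(1/\ln L)$. Equation (B2) then gives $Z(L)\lesssim L/\ln L$. Since $Z(L)\asymp L^\delta$, we conclude that $\delta<1$.

A heuristic estimate, used nowhere in the proofs, indicates the size of $\delta$. Along the Fibonacci numbers, $P_{q_i}\to2.407\ldots$ [20]. Replacing the ratios $P_{n+q_i}/P_n$ for $n<q_{i-1}$ by this value gives $Z(q_{i+1})\approx Z(q_i)+2.407^{-4}Z(q_{i-1})$, and hence $\delta\approx0.06$. Such a small correction would be hard to see in a numerical fit.

## Appendix C: The norm of $Q$

Put $G(x)=g(x+k)+g(x-k)$, which is odd. For $\eta\ge1/N$ with $\eta>0$, Eqs. (3)–(5) and (A1) give for the nonzero elements

$$
|Q_{nm}|\asymp e^{-|\eta-h|r}\exp\!\big[G((m-\tfrac12)\alpha)-G((n+\tfrac12)\alpha)\big]. \tag{C1}
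$$

If $\eta\ge h$, then $r=n-m$, reduced on the ring to $0\le r<N$. If $\eta<h$, then $r=m-n$, reduced to $1\le r\le N$. In both cases $r$ is at least the distance between $n$ and $m$.

For $h<0$ and $\eta\ge1/N$ we also have

$$
|Q_{m+\ell,m}|\asymp e^{h\ell}\prod_{j=m}^{m+\ell}|D_j|^{-1}\qquad(0\le\ell<N), \tag{C2}
$$

because on the ring $|2\cosh Nu-2|\asymp e^{N\eta}$.

### 1. Upper bound

We prove Eq. (15) for the matrix of moduli $|Q_{nm}|$. Its norm dominates $\|Q\|$ and is monotone in its elements. Fix $0<c_0\le1/2$ with $2C_0c_0\le1/2$, where $C_0$ is the constant in Eq. (A4). In all comparisons $k$ is held fixed.

*Case (i): $\eta\ge\max(1/N,c_0|h|)$.* Put $\gamma=|\eta-h|+1/N$. Then $\gamma\lesssim\eta\asymp\beta$ and $\gamma\eta\asymp\gamma_+\gamma_-$.

Divide the indices into consecutive groups of length $\asymp1/\gamma$. By Eqs. (C1) and (A2), the block joining groups $I$ and $I'$ has Frobenius norm

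$$
\lesssim e^{-|\eta-h|\,\mathrm{dist}(I,I')}\,\gamma^{-1}\int_0^1e^{2G}.
$$

The exponential factors have bounded row and column sums. Indeed, either $|\eta-h|\ge\gamma/2$ and they decay geometrically, or $\gamma\le2/N$ and there are $O(1)$ groups.

By the Cauchy-Schwarz inequality, $\int e^{2G}\le\int e^{4g}$. The Schur test and Eq. (B2) now bound the norm by a constant times $Z(1/\beta)/(\gamma\eta)$, as required.

*Case (ii): $h<0$ and $1/N\le\eta<\eta'\equiv c_0|h|$.* Apply Eq. (A4) to both factors of $|D_j|$ in Eq. (C2). By the choice of $c_0$,

$$
|Q_{nm}(\eta,h)|\lesssim(\eta'/\eta)^2\,|Q_{nm}(\eta',h/2)|.
$$

Case (i) applies to the matrix on the right. The norm is therefore $\lesssim Z(1/\eta')/\eta^2$. This is Eq. (15), since $\eta'\asymp\beta$ and $\gamma_\pm\asymp\eta$.

*Case (iii): $\eta<\eta'\equiv\max(1/N,c_0h_+)$.* The elements are given by Eq. (4) or by the second formula in Eq. (5). Both contain the $D_j$ only in the numerator, so their moduli increase when $\eta$ is raised to $\eta'$.

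This change alters $e^{N\max(\eta,h)}$, $\gamma_\pm$ and $\beta$ only by bounded factors. At $\eta'$, one of the previous cases applies.

### 2. Lower bound

At a test point, $k=\alpha+t$ with $|t|\le1/(2N)$, and $\eta\ge h_+-(\ln4)/N$. Define

$$
\eta_1=\max(\eta,1/N),\qquad\eta'=\max(\eta_1,-h),\qquad\gamma'=|\eta'-h|+1/N.
$$

Then $\gamma'\lesssim\eta'\asymp\beta$. Choose a positive integer $L\asymp1/\gamma'$ with $2L<N$.

Consider the block of $Q$ with $1\le n\le L$ and $-L\le m\le-1$. By Eqs. (4) and (5), each element is a function of $n$ times a function of $m$. The block has rank one, so $\|Q\|$ is at least its Frobenius norm. We estimate this norm in three steps.

First, suppose $\eta<1/N$. The products in Eq. (4) then involve only $2\le j\le N-2$, for which $\langle j\alpha\pm k\rangle\ge1/(2N)$. Equation (A3) gives $|Q_{nm}(\eta)|\gtrsim|Q_{nm}(\eta_1)|$.

Second, suppose $\eta_1<-h$. Every product in Eq. (C2) contains $j=1$ and $j=-1$. Each of these supplies a factor $s_{\eta_1}(t)\lesssim\eta_1$, whereas $s_{\eta'}(t)\ge\eta'$. The other factors are monotone in $\eta$. Combining the two steps, we have in every case

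$$
|Q_{nm}(\eta)|\gtrsim(\eta'/\eta_1)^2\,|Q_{nm}(\eta')|.
$$

Third, apply Eq. (C1) at $\eta'$. Throughout the block, $|\eta'-h|r\lesssim1$, because either $r\le2L$ or $0<h-\eta'\lesssim1/N$. By Eq. (A2), the Frobenius norm at $\eta'$ is $\asymp L\int e^{2G}$.

The bound on $g'$ allows us to remove $t$ from $G$ at a bounded cost. Equation (A1) with $|I|=2$ gives $g(x+\alpha)-g(x-\alpha)\le C$. Hence $G(x)\ge2g(x+\alpha)-C'$, and $\int e^{2G}\gtrsim\int e^{4g}$. With Eq. (B2),

$$
\|Q\|\gtrsim\Big(\frac{\eta'}{\eta_1}\Big)^2\frac{Z(1/\beta)}{\gamma'\eta'}.
$$

If $h\ge0$, then $\eta'=\eta_1\asymp\gamma_-$ and $\gamma'\asymp\gamma_+$. If $h<0$, then $\gamma'\asymp\eta'$ and $\gamma_\pm\asymp\eta_1$. In both cases this is the reverse of Eq. (15).
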